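\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumitem}
\usepackage[margin=1.0in]{geometry}

\newcommand{\bbC}{{\mathbb C}}
\newcommand{\bbD}{{\mathbb D}}
\newcommand{\bbN}{{\mathbb N}}
\newcommand{\bbT}{{\mathbb T}}
\newcommand{\bD}{{\mathbf D}}
\newcommand{\bc}{{\mathbf c}}
\newcommand{\eps}{\varepsilon}
\newcommand{\abs}[1]{\lvert#1\rvert}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{\bf Theorem}[section]
\newtheorem{lemma}[theorem]{\bf Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{\bf Remark}
\newtheorem{example}[theorem]{\bf Example}

\begin{document}
\title[Finite rank Helson matrices]{On Helson matrices of finite rank:
a short proof of the Perfekt--Pushnitski theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Perfekt and Pushnitski which describes the Helson matrices $\{\alpha(nm)\}_{n,m=1}^\infty$ of finite rank, and the bounded ones among them, in terms of directional derivatives at finitely many points. The description is obtained by applying Taylor's formula to a family of commuting triangular matrices. The points and the directions are entries of these matrices, and their square summability is inherited directly from the columns of the Helson matrix.
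\end{abstract}

\maketitle

\section{Introduction}

\subsection{Overview}
The \emph{Helson matrix} of a complex sequence $\alpha=\{\alpha(n)\}_{n=1}^\infty$ is
$$
M(\alpha)=\{\alpha(nm)\}_{n,m=1}^\infty .
$$
It is the multiplicative counterpart of a Hankel matrix $\{\beta(j+k)\}_{j,k=0}^\infty$. This note concerns two questions which, in the Hankel case, are settled by Kronecker's theorem:
\begin{enumerate}[label=(\alph*)]
\item\label{q:rank} For which $\alpha$ does $M(\alpha)$ have finite rank?
\item\label{q:bdd} Which of these matrices are bounded on $\ell^2=\ell^2(\bbN)$?
\end{enumerate}
Perfekt and Pushnitski answered both in \cite[Theorem 6.6]{PP}, which is reproduced below as Theorem~\ref{thm:main}. For Question~\ref{q:rank}, they use a ring homomorphism, suggested by S.~Oppermann, to reduce to Power's theorem \cite{Power} on Hankel forms in finitely many variables. Most of their work goes into Question~\ref{q:bdd}. There they take an arbitrary representation of $M(\alpha)$, separate its points and its orders of differentiation by induction, and rewrite each piece by tensor algebra until it has square summable factors. The converse uses the analyticity of Hardy space functions on the infinite polydisc \cite{CG}.

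Fu, Guo and Yan \cite{FGY} later obtained an alternative form of the theorem, as an application of their description of the finite-dimensional coinvariant subspaces of Hardy and weighted Bergman spaces on the infinite polydisc. (Our account of \cite{FGY} rests on its abstract; we have not seen the full text.)

Our purpose is to prove the whole theorem by elementary linear algebra. We write down one explicit representation, which answers both questions. In the bounded case its points and directions are already square summable, because they are subsequences of finite linear combinations of the columns of $M(\alpha)$. Thus nothing has to be separated or rewritten. The tools are the triangular form of commuting matrices, Taylor's formula and Cauchy's inequality for polynomials. We use neither Power's theorem nor Hardy space theory.

\subsection{Helson matrices as bilinear forms}
Let $p_1<p_2<\cdots$ be the primes. Throughout, $\kappa=(\kappa_1,\kappa_2,\dots)$ ranges over the finitely supported sequences of non-negative integers, and $z^\kappa=\prod_j z_j^{\kappa_j}$. For $n\in\bbN$, define $\kappa(n)$ by $n=p^{\kappa(n)}$. The monomials $z^{\kappa(n)}$ form a basis of the polynomial ring $\bbC[z]=\bbC[z_1,z_2,\dots]$. The \emph{Helson form} of $\alpha$ is the symmetric bilinear form on $\bbC[z]$ determined by
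$$
[z^{\kappa(n)},z^{\kappa(m)}]=\alpha(nm),\qquad n,m\in\bbN.
$$
Since $\kappa(nm)=\kappa(n)+\kappa(m)$, we have
\begin{equation}\label{eq:helson}
[f,g]=[fg,1],\qquad f,g\in\bbC[z],
\end{equation}
and any bilinear form obeying \eqref{eq:helson} is the Helson form of $\alpha(n)=[z^{\kappa(n)},1]$. The \emph{rank} of the form, and of $M(\alpha)$, is the codimension of the kernel
$$
I=\{f\in\bbC[z] : [f,g]=0\ \text{ for all } g\in\bbC[z]\}.
$$
This definition places no growth restriction on $\alpha$. The form is called \emph{bounded} if $M(\alpha)$ is a bounded operator on $\ell^2$. We write $\bbC^\infty$ for the set of all complex sequences, and $\bbD^\infty$ for the set of those whose terms all have modulus less than $1$.

\subsection{The structure of the paper}
In Section~\ref{sec:result} we describe the origins of the method and state the theorem. Section~\ref{sec:proof} contains the proof.

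\section{Finite rank Helson matrices}\label{sec:result}

\subsection{Finite rank Hankel matrices}
Kronecker's theorem says that a finite rank Hankel form in one variable is a finite linear combination of the forms $(fg)^{(s)}(\lambda)$. One way to see this is to let the variable act by multiplication on the quotient of the polynomials by the kernel of the form, and to put this operator in Jordan form. If $J$ is a Jordan block with eigenvalue $\lambda$, then the entries of $f(J)$ on and above the diagonal are the Taylor coefficients $f^{(s)}(\lambda)/s!$.

Several ingredients of our proof are known extensions of this idea. In finitely many variables, Power \cite{Power} exploited the fact that the kernel is an ideal. The quotient algebra, its non-degenerate pairing and its multiplication matrices are used systematically by Mourrain \cite{Mourrain}. Commuting triangular matrices are also a classical device for the Levi-Civita equation $\alpha(xy)=\sum_i u_i(x)v_i(y)$ on commutative semigroups; see \cite{McKiernan,Ebanks}. What we add is the observation that the entries of these matrices supply the infinitely supported directions needed for Helson forms, together with their $\ell^2$ bounds.

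\subsection{Directional derivatives}
For $c=\{c(j)\}_{j=1}^\infty\in\bbC^\infty$, put
$$
D(c)=\sum_{j=1}^\infty c(j)\,\partial_{z_j}.
$$
Only finitely many terms act on any given polynomial, so the $D(c)$ are commuting derivations of $\bbC[z]$. In the terminology of \cite{PP}, a \emph{factorizable differential operator} of order $s\geq1$ is a product
$$
\bD(\bc)=D(c_1)\cdots D(c_s),\qquad \bc=(c_1,\dots,c_s),
$$
with non-zero \emph{directions} $c_i\in\bbC^\infty$; those of order $0$ are the constants. The notation $\bc\in\ell^2$ means that every direction is in $\ell^2$. In the sums below, scalar factors are absorbed into the operators, and products containing a zero direction are discarded.

\begin{example}
The simplest case shows where points and directions are to be found. For $\lambda,c\in\bbC^\infty$, the matrices $T_j$ below commute, and for $f\in\bbC[z]$ we have
$$
T_j=\begin{pmatrix}\lambda_j&c(j)\\0&\lambda_j\end{pmatrix},
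\qquad
f(T_1,T_2,\dots)=\begin{pmatrix}f(\lambda)&D(c)f(\lambda)\\0&f(\lambda)\end{pmatrix}.
$$
\end{example}

\subsection{Main result}

\begin{theorem}[Perfekt--Pushnitski \cite{PP}]\label{thm:main}
Let $[\cdot,\cdot]$ be a Helson form.
\begin{enumerate}[label={\rm (\roman*)}]
\item
It has finite rank if and only if there are finitely many points $\lambda^{(k)}\in\bbC^\infty$ and factorizable differential operators $\bD(\bc^{(k)})$ such that
\begin{equation}\label{eq:rep}
[f,g]=\sum_k \bD(\bc^{(k)})(fg)(\lambda^{(k)}),\qquad f,g\in\bbC[z].
\end{equation}
\item
It is bounded and has finite rank if and only if it has a representation \eqref{eq:rep} in which $\lambda^{(k)}\in\bbD^\infty\cap\ell^2$ and $\bc^{(k)}\in\ell^2$ for every $k$.
\end{enumerate}
\end{theorem}

\begin{remark}
For a form of rank $r$, our construction uses at most $r$ distinct points and operators of order at most $r-1$.
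\end{remark}

\begin{remark}
The proof of the ``only if'' part of (ii) uses boundedness only through the condition $\alpha\in\ell^2$. Hence a finite rank Helson matrix with $\alpha\in\ell^2$ is automatically bounded; compare \cite{PP,FGY}. This covers every element $\alpha$ of a finite-dimensional coinvariant subspace of $\ell^2$, that is, of one invariant under all the maps $\alpha\mapsto\alpha(m\,\cdot)$, since such a subspace contains all the columns of $M(\alpha)$.
\end{remark}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

Finite rank and boundedness are preserved under finite linear combinations. In the two ``if'' parts it is therefore enough to treat the form
\begin{equation}\label{eq:single}
[f,g]=D(c_1)\cdots D(c_s)(fg)(\lambda),\qquad s\geq0,
\end{equation}
where an empty product is the identity.

\subsection{Proof of Theorem~\ref{thm:main}(i): the ``if'' part}
As in \cite{PP}, this is the product rule. For $S\subset\{1,\dots,s\}$, put $D_S=\prod_{i\in S}D(c_i)$. Then \eqref{eq:single} reads
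$$
[f,g]=\sum_S D_Sf(\lambda)\,D_{S^c}g(\lambda).
$$
The $2^s$ linear conditions $D_Sf(\lambda)=0$ thus imply $f\in I$, and so the rank is at most $2^s$. \qed

\subsection{Proof of Theorem~\ref{thm:main}(i): the ``only if'' part}\label{sec:onlyif}
We recall a standard fact of linear algebra.

\begin{lemma}\label{lem:block}
Let $T_1,T_2,\dots$ be commuting operators on a finite-dimensional complex vector space. In a suitable basis, all $T_j$ are block diagonal with the same block sizes, and each block is upper triangular with constant diagonal.
\end{lemma}

\begin{proof}
Split the space into a direct sum of as many non-zero jointly invariant subspaces as possible. On each summand, each $T_j$ has only one eigenvalue; otherwise its generalized eigenspaces, which are jointly invariant, would split the summand further. Now use on each summand the fact that any commuting family of complex matrices can be simultaneously put in upper triangular form \cite[Theorem 2.3.3]{HJ}.
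\end{proof}

Suppose that the form has finite rank $r\geq1$; the zero form is the empty sum in \eqref{eq:rep}. By \eqref{eq:helson} the kernel $I$ is an ideal, so multiplication by $z_j$ defines an operator $T_j$ on the $r$-dimensional space $V=\bbC[z]/I$. These operators commute, and $f(T)=f(T_1,T_2,\dots)$ is multiplication by $f$.

Let $e_1,\dots,e_r$ be polynomials representing a basis of $V$ as in Lemma~\ref{lem:block}. The form descends to a non-degenerate form on $V$, so there is a dual basis, represented by polynomials $e_1',\dots,e_r'$ with $[e_b,e_a']=\delta_{ab}$. The matrix entries of $f(T)$ in the basis $e_1,\dots,e_r$ are then
\begin{equation}\label{eq:entries}
f(T)_{ab}=[fe_b,e_a']=[f,e_be_a'].
\end{equation}
Expanding $1=\sum_b u_be_b=\sum_a v_ae_a'$ in $V$, we get
\begin{equation}\label{eq:comb}
[f,1]=[f\cdot1,1]=\sum_{a,b}v_au_b\,f(T)_{ab}.
\end{equation}

It remains to compute these entries. They vanish outside the diagonal blocks and below the diagonal. Fix one block. In it, $T_j$ is a scalar $\lambda_j$ plus a strictly upper triangular matrix $N_j=\{c_{ab}(j)\}_{a,b}$. This defines a point $\lambda=\{\lambda_j\}_{j=1}^\infty$ and sequences $c_{ab}\in\bbC^\infty$. Taylor's formula
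$$
f(\lambda+x)=f(\lambda)+\sum_{s\geq1}\frac1{s!}\sum_{j_1,\dots,j_s}
x_{j_1}\cdots x_{j_s}\,\partial_{z_{j_1}}\cdots\partial_{z_{j_s}}f(\lambda)
$$
is an identity between polynomials in $x$, with finitely many non-zero terms. Since the $N_j$ commute, we may substitute $x_j=N_j$; the left side becomes the chosen block of $f(T)$. By matrix multiplication,
$$
(N_{j_1}\cdots N_{j_s})_{ab}=\sum_{a=a_0<\dots<a_s=b}c_{a_0a_1}(j_1)\cdots c_{a_{s-1}a_s}(j_s).
$$
Summing over $j_1,\dots,j_s$, we find that within the block $f(T)_{aa}=f(\lambda)$ and
\begin{equation}\label{eq:taylor}
f(T)_{ab}=\sum_{s=1}^{b-a}\frac1{s!}\sum_{a=a_0<\dots<a_s=b}
D(c_{a_0a_1})\cdots D(c_{a_{s-1}a_s})f(\lambda),\qquad a<b.
\end{equation}
Inserting these expressions for all blocks into \eqref{eq:comb}, and replacing $f$ by $fg$, gives \eqref{eq:rep}. \qed

\subsection{Proof of Theorem~\ref{thm:main}(ii): the ``if'' part}
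The rank is finite by (i). For boundedness we use Cauchy's inequality as in \cite[Section 7.3]{PP}, but apply it only to monomials.

Consider \eqref{eq:single} with $\lambda\in\bbD^\infty\cap\ell^2$ and $c_1,\dots,c_s\in\ell^2$. Since $\lambda_j\to0$, we have $\sup_j\abs{\lambda_j}<1$. Hence, for small $\eps>0$, the sequence
$$
\rho_j=\abs{\lambda_j}+\eps\bigl(\abs{c_1(j)}+\dots+\abs{c_s(j)}\bigr)
$$
belongs to $\bbD^\infty\cap\ell^2$. By the chain rule, $\alpha(p^\kappa)=[z^\kappa,1]$ is the coefficient of $t_1\cdots t_s$ in the polynomial $(\lambda+t_1c_1+\dots+t_sc_s)^\kappa$. This polynomial has modulus at most $\rho^\kappa$ when all $\abs{t_i}\leq\eps$, so Cauchy's inequality gives $\abs{\alpha(p^\kappa)}\leq\eps^{-s}\rho^\kappa$. Consequently,
$$
\sum_{n,m\geq1}\abs{\alpha(nm)}^2
\leq\eps^{-2s}\Bigl(\sum_\kappa\rho^{2\kappa}\Bigr)^2
=\eps^{-2s}\prod_{j=1}^\infty(1-\rho_j^2)^{-2}<\infty.
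$$
Thus $M(\alpha)$ is Hilbert--Schmidt, and in particular bounded. \qed

\subsection{Proof of Theorem~\ref{thm:main}(ii): the ``only if'' part}
We show that the representation built in Section~\ref{sec:onlyif} has the required properties. If $M(\alpha)$ is bounded, then its first column $\alpha$ is in $\ell^2$, and so is every column $\{\alpha(nm)\}_{n=1}^\infty$, being a subsequence of $\alpha$. For any polynomial $g$, the sequence $\{[z^{\kappa(n)},g]\}_{n=1}^\infty$ is a finite linear combination of columns. Taking $g=e_be_a'$ and using \eqref{eq:entries}, we obtain
\begin{equation}\label{eq:l2}
\sum_\kappa\abs{(T^\kappa)_{ab}}^2<\infty\qquad\text{for all }a,b.
\end{equation}
Fix a block, and let $a<b$ or $a=b$ be indices in it. The terms of \eqref{eq:l2} with $T^\kappa=T_1,T_2,\dots$ show that $c_{ab}\in\ell^2$ (for $a<b$) and that $\lambda\in\ell^2$ (for $a=b$). The terms with $T^\kappa=T_j,T_j^2,\dots$ and $a=b$ show that $\sum_{k\geq1}\abs{\lambda_j}^{2k}<\infty$, that is, $\abs{\lambda_j}<1$. So every point in the representation lies in $\bbD^\infty\cap\ell^2$, and every direction in \eqref{eq:taylor} lies in $\ell^2$. \qed

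\end{document}
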